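\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}[definition]{Claim}
\newtheorem{fact}[definition]{Fact}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\title{\bf\Large Short proofs of density Corr\'adi--Hajnal theorems\\ for degenerate hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many edges can an $n$-vertex $r$-graph have without containing $t+1$ vertex-disjoint copies of a fixed $r$-partite $r$-graph? Hou, Hu, Li, Liu, Yang and Zhang gave exact or near-optimal answers for $t$ in three intervals. We give short proofs of all five of their main theorems, each in a range of $t$ containing the original one. In the first two intervals we use induction on $t$, so that only one copy has to be found at a time. For hypergraphs in the second interval, this also improves the bound and removes the lower restriction on $t$. In the third interval, one application of Hall's theorem replaces the tiling theorems of Alon--Yuster and Lu--Sz\'ekely.
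\end{abstract}

\section{Introduction}
\subsection{Motivation}
For $r\ge2$, an \textbf{$r$-graph} $\HH$ is a family of $r$-element subsets, called edges, of a finite vertex set $V(\HH)$. We write $|\HH|$ for the number of edges and $d(v)$ for the \textbf{degree} of a vertex $v$. Let $F$ be an $r$-graph or a family of $r$-graphs; forbidden $r$-graphs will always have at least one edge. The \textbf{Tur\'an number} $\ex(n,F)$ is the largest size of an $F$-free $r$-graph on $n$ vertices, and $\EX(n,F)$ consists of the $r$-graphs attaining it. The union of $t$ disjoint copies of $F$ is written $tF$, where disjoint always means vertex-disjoint.

Corr\'adi and Hajnal~\cite{CH63} found the minimum degree that forces a given number of disjoint triangles. The corresponding edge problem, that of finding $\ex(n,(t+1)K_3)$, was treated by Erd\H{o}s~\cite{Erd62} and Moon~\cite{Moon68} for small $t$, and solved for large $n$ by Allen, B\"ottcher, Hladk\'y and Piguet~\cite{ABHP}. Results for many other $F$ of positive Tur\'an density appear in~\cite{HLLYZ}. For bipartite graphs, Grosu and Hladk\'y~\cite{GH} proved an upper bound with error $o(n^2)$; see also~\cite{CLSW}.

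For $r$-partite $F$, Hou, Hu, Li, Liu, Yang and Zhang~\cite{Main} obtained much more precise results in the intervals
\[
\left[0,\frac{\varepsilon\,\ex(n,F)}{n^{r-1}}\right],\qquad
\left[\frac{\ex(n,F)}{\varepsilon n^{r-1}},\varepsilon n\right],\qquad
\left[\frac{(1-\varepsilon)n}{|V(F)|},\frac{n}{|V(F)|}\right].
\]
We reprove their main results, namely Theorems~1.7, 1.11, 1.12, 1.15 and~1.16 of~\cite{Main}, including the explicit constants. No statement from~\cite{Main} is assumed. The outside tools are the theorems of Tur\'an and Hall, Erd\H{o}s's theorem that $r$-partite $r$-graphs have Tur\'an density zero, and the Azuma--Hoeffding inequality.

The following notation is used throughout:
\[
D_n:=\binom{n-1}{r-1},\qquad h(n,x):=\binom nr-\binom{n-x}r,\qquad g(n,x,F):=h(n,x)+\ex(n-x,F).
\]
The \textbf{join} $K_x^r\vee\HH$ arises from $\HH$ by adding $x$ new vertices and all $r$-sets that contain a new vertex. Thus the members of $K_x^r\vee\EX(n-x,F)$ have $g(n,x,F)$ edges. The letter $\BB$ always denotes a fixed $r$-partite $r$-graph with part sizes $1\le s_1\le\dots\le s_r$, and $s:=s_1+\dots+s_r$. The parameter $t$ is an integer.

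\subsection{The first interval}
\begin{definition}[\textbf{Boundedness}~\cite{Main}]
Given $c_1,c_2>0$, call an $r$-graph $F$ $(c_1,c_2)$-bounded if, for large $n$, no $F$-free $r$-graph on $n$ vertices has both a vertex of degree at least $c_1D_n$ and at least $(1-c_2)\ex(n,F)$ edges.
\end{definition}

Many examples can be found in~\cite{Bounded}.

\begin{theorem}\label{T1}
Let $F$ be a $(c_1,c_2)$-bounded $r$-graph on $m$ vertices, where $c_1<1/m$. If $n$ is sufficiently large and
\[
0\le t\le\min\left\{\frac{c_2\,\ex(n,F)}{(m+1)D_n},\ \left(\frac1m-c_1\right)\frac{n}{2mr}\right\},
\]
then $\EX(n,(t+1)F)=K_t^r\vee\EX(n-t,F)$.
\end{theorem}

The range in~\cite[Theorem~1.7]{Main} is $t\le\min\bigl\{\frac{\delta\,\ex(n,F)}{mD_n},\frac{\delta(n-1)}{8m(r-1)}\bigr\}$ with $\delta=\frac14\min\{\frac1m-c_1,c_2\}$, which is contained in ours. The proof, in Section~\ref{S1}, deletes one vertex of large degree and applies induction. Inductions of this kind are familiar from the matching problem; see Erd\H{o}s~\cite{Erd65} and Huang, Loh and Sudakov~\cite{HLS}.

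\subsection{The second interval}
\begin{theorem}\label{T2}
If $n$ is sufficiently large and $0\le t\le \frac{n}{9rs^2}$, then
\[
\ex(n,(t+1)\BB)\le g(n,s_1t,\BB).
\]
\end{theorem}

Theorem~1.11 of~\cite{Main} gives the bound $g(n,s_1(t+1)-1,\BB)$ under three assumptions: $s_1\ge2$, $t\le n/(512es_1s^3r!)$, and a lower bound on $t$. It follows from Theorem~\ref{T2} because $g(n,x,\BB)$ is nondecreasing in $x$.

For graphs there is an exact result. Let $\tau(\BB)$ be the least size of a vertex cover of $\BB$, and let $\BB[x]$ be the family of its $x$-vertex induced subgraphs.

\begin{theorem}\label{T2g}
Let $r=2$, and let $\BB$ be connected with $\tau(\BB)=s_1\ge2$. If $n$ is sufficiently large and
\[
\max\left\{4\sqrt{s_1s_2n},\ \frac{32s\,\ex(n,\BB)}{n}\right\}\le t\le\frac{n}{16s_1s^3},
\]
then $\ex(n,(t+1)\BB)=g\bigl(n,\,s_1(t+1)-1,\,\BB[s_2+1]\bigr)$.
\end{theorem}

This contains~\cite[Theorem~1.12]{Main}, whose hypotheses imply $\sqrt{32s_1sn}\le t\le n/(1024es_1s^3)$ and $t\ge12800es^4\ex(n,\BB)/n$.

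The proofs in~\cite{Main} build a near-perfect packing in a semibipartite hypergraph, complete it by absorption, and then improve a crude edge bound using several classes of vertices. The graph case also needs a separate Tur\'an-type result for disjoint members of $\BB[s_2+1]$. The companion note~\cite{Cycles} takes the same route. In Section~\ref{S2} we instead find a single copy of $\BB$ in which all but $s_1$ vertices have small degree. We then delete either the whole copy or those $s_1$ vertices.

\subsection{The third interval}
As in~\cite{Main}, let $\ex_{\mathrm{star}}(k,n,F)$ be the largest size of an $F$-free $r$-graph on $n$ vertices in which some $k$-set meets every edge. Put
\[
P:=s_1\cdots s_{r-1}\qquad\text{and}\qquad C:=4r^3sP.
\]

\begin{theorem}\label{T3}
Let $n$ be sufficiently large, and suppose that $k:=n-st$ satisfies $0\le k\le\frac{n}{2(r-1)(C+2)}$. Then
\begin{enumerate}[label=(\roman*)]
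\item $\ex(n,(t+1)\BB)\le\binom{st}{r}+\ex_{\mathrm{star}}(k,n,s\BB)$;
\item if $r=2$, then $\ex(n,(t+1)\BB)\le\binom{st}{2}+\ex(k,\BB)+s_1sn$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item Theorem~1.15 of~\cite{Main} is (i) with the larger term $\binom{st+s-1}{r}$, in the smaller range $k\le n/(16e^2r^4sPs_r)$.
\item Theorem~1.16 of~\cite{Main} assumes $s_1\ge2$ and $k\le n/(65s_1s)$, while (ii) allows $k\le n/(64s_1s+4)$. Its bound is $\binom{st+s-1}{2}+\ex(k-s+1,\BB)+s_1sn$, where the middle term is read as $0$ if $k<s$. This follows from (ii), since $\ex(k,\BB)\le\ex(k-s+1,\BB)+(s-1)k$ and $k\le st$.
\end{itemize}

Theorem~\ref{T3} is proved in Section~\ref{S3}. We keep the reduction to a perfect tiling problem from~\cite{Main}. That paper solves the tiling problem by quoting Alon and Yuster~\cite{AY} for graphs, and Lu and Sz\'ekely~\cite{LS} for hypergraphs. These results rest on the regularity lemma and the local lemma, respectively. Here one elementary lemma serves for both cases.

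\section{Preliminaries}
For a vertex set $X$, we write $\HH[X]$ and $\HH-X$ for the subgraphs induced on $X$ and on its complement, and we put $d(X):=\sum_{v\in X}d(v)$. The \textbf{common link} of a vertex set $A$ consists of the $(r-1)$-sets $T$ such that $T\cup\{v\}\in\HH$ for all $v\in A$.

\begin{fact}\label{Fcount}
In an $n$-set, at most $x\binom{n-2}{r-2}=\frac{(r-1)x}{n-1}D_n\le\frac{rx}{n}D_n$ of the $r$-sets through a given vertex meet a given set of $x$ other vertices. Hence, for $0\le y\le x<n$,
\[
D_{n-x}\ge\left(1-\frac{(r-1)x}{n-1}\right)D_n,\qquad
h(n,x)-h(n,y)=\sum_{i=y}^{x-1}D_{n-i}\ge(x-y)\left(1-\frac{rx}{n}\right)D_n.
\]
\end{fact}

We use three more observations without comment.
\begin{itemize}
\item Deleting a vertex gives $\ex(n,F)\le\ex(n-1,F)+D_n$. So $g(n,x,F)$ is nondecreasing in $x$.
\item If the forbidden $r$-graphs have $m$ vertices, then an $F$-free $r$-graph on at least $m$ vertices stays $F$-free when isolated vertices are added. So $\ex(n,F)$ is nondecreasing for $n\ge m$.
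\item If $F$ has $m$ vertices and $\HH$ is $(t+1)F$-free on at least $mt$ vertices, then $\HH-X$ is $F$-free for some $mt$-set $X$. Take any $X$ covering a maximal family of disjoint copies.
\end{itemize}

We need the following classical results.

\begin{theorem}[Tur\'an~\cite{Tur}]\label{Turan}
A graph on $x$ vertices with $M$ non-edges has a clique on at least $x/(1+2M/x)$ vertices.
\end{theorem}

\begin{theorem}[Erd\H{o}s~\cite{Erd64}]\label{Erdos}
For $p\ge1$, every fixed $p$-partite $p$-graph $F$ satisfies $\ex(n,F)=o(n^p)$.
\end{theorem}

In particular, suppose that the common link of an $s_1$-set $A$ has $\Omega(n^{r-1})$ members inside a set $U$ disjoint from $A$. For large $n$, these members contain a complete $(r-1)$-partite $(r-1)$-graph with part sizes $s_2,\dots,s_r$. So $A$ extends to a copy of $\BB$ by vertices of $U$.

\begin{theorem}[Azuma--Hoeffding inequality for permutations, see~\cite{McD}]\label{Azuma}
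Let $f$ be a function of a uniformly random ordering of an $n$-set, and suppose that exchanging two elements changes $f$ by at most $2$. Then $\Pr(f\ge\mathbb{E}f+\lambda)\le\exp(-\lambda^2/(8n))$ for all $\lambda>0$.
\end{theorem}

\section{Proof for the first interval}\label{S1}
\begin{proof}[Proof of Theorem~\ref{T1}]
The members of $K_t^r\vee\EX(n-t,F)$ are $(t+1)F$-free. So it suffices to prove the following for $j=0,\dots,t$: if $\HH$ is $(j+1)F$-free on $N:=n-t+j$ vertices and $|\HH|\ge h(N,j)+\ex(n-t,F)$, then $\HH\in K_j^r\vee\EX(n-t,F)$.

We use induction on $j$, the case $j=0$ being trivial. For $j\ge1$, take an $mj$-set $X$ such that $\HH-X$ is $F$-free. Since $|\HH-X|\le\ex(n-t,F)$, at least $h(N,j)$ edges meet $X$. By Fact~\ref{Fcount}, some $v\in X$ has $d(v)\ge\frac1m(1-\frac{rj}{N})D_N$.

Suppose that $\HH-v$ contains $jF$, with vertex set $Z$. As $j/N\le t/n$, the degree of $v$ in $\HH-Z$ is at least
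\[
d(v)-\frac{rmj}{N}D_N\ge\left(\frac1m-\frac{2rmt}{n}\right)D_N\ge c_1D_N.
\]
Moreover,
\[
|\HH-Z|\ge\ex(n-t,F)-mtD_n\ge\ex(n,F)-(m+1)tD_n\ge(1-c_2)\ex(n,F).
\]
Since $\HH-Z$ has between $n/2$ and $N$ vertices, boundedness gives a copy of $F$ in it. Then $(j+1)F\subset\HH$, a contradiction.

Hence $\HH-v$ is $jF$-free, and
\[
|\HH-v|\ge|\HH|-D_N\ge h(N-1,j-1)+\ex(n-t,F).
\]
By induction, $\HH-v\in K_{j-1}^r\vee\EX(n-t,F)$. So both inequalities are equalities and $d(v)=D_N$, as required.
\end{proof}

\section{Proofs for the third interval}\label{S3}
\subsection{Preparations}
To tile a very dense $r$-graph, we choose the first $r-1$ parts of all tiles at random and assign the last parts by Hall's theorem. Such reductions to bipartite matching are well known for perfect matchings in hypergraphs; see e.g.~\cite{KO,Pik,FH}.

\begin{lemma}\label{Ltile}
Let $n=su$, where $u$ is a sufficiently large integer. If every vertex of an $n$-vertex $r$-graph $\HH$ lies in at most $D_n/(2r^2P)$ non-edges, then $u\BB\subset\HH$.
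\end{lemma}
\begin{proof}
A \textbf{core} is a sequence of disjoint vertex sets of sizes $s_1,\dots,s_{r-1}$. It has $P$ transversals. A vertex outside a core \textbf{conflicts} with it if the vertex forms a non-edge with one of these transversals. By the union bound, a given vertex conflicts with a uniformly random core with probability at most $1/(2r^2)$.

Order the vertices at random and cut off $w:=u+\lfloor u/(r-1)\rfloor$ consecutive cores. There is room for them because $s-s_r\le s(r-1)/r$. A given vertex conflicts with at most $w/(2r^2)\le u/4$ of them in expectation. By Theorem~\ref{Azuma} and a union bound, with probability $1-o(1)$ every vertex conflicts with at most $u/3$ of them.

Call a core bad if more than $2n/(3r)$ vertices conflict with it. By Markov's inequality, each core is bad with probability at most $3/(4r)$. So the expected number of bad cores is at most $\frac34\cdot\frac{u}{r-1}$, and with probability at least $1/4$ there are at most $\lfloor u/(r-1)\rfloor$ of them. Fix an ordering with both properties, and keep $u$ cores that are not bad.

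There are $s_ru\ge n/r$ vertices outside the kept cores. Form a bipartite graph with these vertices on one side and $s_r$ clones of each kept core on the other, joining the pairs that do not conflict. The two sides have equal size. Each vertex is adjacent to at least two thirds of the clones, and each clone to at least one third of the vertices. So a set of more than two thirds of the vertices has every clone as a neighbor, and Hall's condition holds. A perfect matching supplies every core with a last part of size $s_r$.
\end{proof}

\subsection{Graphs and hypergraphs: proof of Theorem~\ref{T3}}
\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\HH\in\EX(n,(t+1)\BB)$. By maximality, $\HH$ contains $t$ disjoint copies of $\BB$, which we call tiles. Let $X$ be the set they cover, $Y$ the set of the other $k$ vertices, and $M$ the number of non-edges inside $X$. We may assume $|\HH|\ge\binom{st}{r}$, so $M\le kD_n$.

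Call a vertex of $X$ poor if it lies in more than $D_n/(4r^2P)$ non-edges inside $X$. Let $S$ be the union of the tiles containing a poor vertex, and let $L:=X\setminus S$. There are at most $4r^3PM/D_n$ poor vertices, so
\[
|S|\le CM/D_n\le Ck.
\]
By Fact~\ref{Fcount}, at most $|S|\frac{rk}{n}D_n\le\frac{Crk}{n}M\le M$ edges meet both $S$ and $Y$. Therefore
\begin{equation}\label{e:star}
|\HH|\le\binom{st}{r}+|\HH'|,\qquad\text{where }\HH':=\{e\in\HH-S\colon e\cap Y\ne\emptyset\}.
\end{equation}

\begin{claim}\label{Cstar}
$\HH-S$ does not contain $s$ disjoint copies of $\BB$ that all meet $Y$.
\end{claim}
\begin{proof}
Such copies would use at most $s(s-1)$ vertices of $L$. Choose $L'\subset L$ avoiding them with $|L'|=|L|-s(s-1)$, which is a multiple of $s$. For large $n$,
\[
n-|L'|\le(C+1)k+s^2\le\frac{n-1}{2(r-1)},
\]
so $D_{|L'|}\ge D_n/2$ by Fact~\ref{Fcount}. As $L'$ has no poor vertex, Lemma~\ref{Ltile} applies to $\HH[L']$. Including the tiles in $S$, we obtain $s+|L'|/s+|S|/s=t+1$ disjoint copies, a contradiction.
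\end{proof}

By the claim, $\HH'$ is $s\BB$-free. All its edges meet $Y$, so \eqref{e:star} gives (i).

Now let $r=2$. Then $|L|\ge n/2$, and each vertex of $L$ has at most $n/(16s_1)$ non-neighbors in $L$. So any $s_1$ vertices of $L$ have at least $n/4$ common neighbors in $L$. Suppose that $s$ vertices of $Y$ each have at least $s_1s$ neighbors in $L$. Give them disjoint sets of $s_1$ neighbors in $L$, and give each of these sets $s_2-1$ unused common neighbors in $L$. The resulting copies of $K_{s_1,s_2}$ contradict Claim~\ref{Cstar}. Hence
\[
|\HH'|\le|\HH[Y]|+(s-1)st+s_1sk\le\ex(k,\BB)+s_1sn,
\]
and \eqref{e:star} gives (ii).
\end{proof}

\section{Proofs for the second interval}\label{S2}
In this section we write $a:=s_1$ and $D:=D_n$. By Fact~\ref{Fcount},
\begin{equation}\label{e:step}
h(n,aj)-h(n,a(j-1))\ge\left(a-\tfrac18\right)D\qquad\text{for }1\le j\le\frac{n}{8rs^2}.
\end{equation}

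\subsection{Preparations}
Each of the next two lemmas finds one copy of $\BB$ in an $n$-vertex $r$-graph $\HH$.

\begin{lemma}\label{Lext}
Let $n$ be sufficiently large. Let $A$ and $Z$ be disjoint vertex sets with $|A|=a$, $d(A)\ge(a-\frac12)D$ and $|A\cup Z|\le n/(4r)$. Then $\HH-Z$ has a copy of $\BB$ containing $A$.
\end{lemma}
\begin{proof}
By Fact~\ref{Fcount}, at least $3D/4$ sets of size $r-1$ avoid $A\cup Z$. All but at most $aD-d(A)\le D/2$ of them lie in the common link of $A$. Now apply Theorem~\ref{Erdos}.
\end{proof}

\begin{lemma}\label{Llight}
Fix $\eta>0$, let $n$ be sufficiently large, and let $1\le t\le n/(8rs^2)$. Suppose that $\HH$ is $(t+1)\BB$-free and
\[
|\HH|\ge\ex(n-st,\BB)+\left(a-\tfrac12\right)tD.
\]
Then some copy of $\BB$ in $\HH$ has vertex set $A\cup R$, where $|A|=a$ and $d(R)\le\bigl(\frac{rs^2t}{n}+\eta\bigr)D$.
\end{lemma}
\begin{proof}
Take an $st$-set $X$ such that $\HH-X$ is $\BB$-free. Let $Z$ be the set of vertices whose degree in $\HH-X$ exceeds $\eta D/s$. Theorem~\ref{Erdos} gives $|Z|=o(n)$. By Fact~\ref{Fcount}, every vertex of $U:=V(\HH)\setminus(X\cup Z)$ has degree at most $(rst/n+\eta/s)D$ in $\HH$. So it suffices to find an $a$-set $A\subset X$ whose common link has $\Omega(D)$ members inside $U$. We do this by the count of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}.

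At least $(a-\frac12)tD$ edges meet $X$. Of these, at most $st\cdot\frac{r(st+|Z|)}{n}D\le tD/4$ have a second vertex in $X\cup Z$. For an $(r-1)$-set $T\subset U$, let $x_T$ count the vertices $v\in X$ with $T\cup\{v\}\in\HH$, and let $y_T:=\max\{x_T-a+1,0\}$. There are at most $D$ such sets $T$, so
\[
\sum_Ty_T\ge\left(a-\tfrac34\right)tD-(a-1)D\ge\frac{tD}{4}.
\]
By convexity, the common link of a random $a$-subset of $X$ has on average
\[
\sum_T\binom{x_T}{a}\Big/\binom{st}{a}\ \ge\ \sum_T\left(\frac{y_T}{st}\right)^a\ \ge\ \frac{D}{(4s)^a}
\]
members inside $U$, as needed.
\end{proof}

\subsection{Hypergraphs: proof of Theorem~\ref{T2}}
\begin{proof}[Proof of Theorem~\ref{T2}]
Choose $n_0\ge s$ so that both lemmas hold for $n\ge n_0$, with $\eta=1/8$. We prove the bound for all $n\ge n_0+8rs^2t$ by induction on $t$. This covers the stated range once $n\ge9n_0$. The case $t=0$ is trivial.

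Let $t\ge1$, and suppose that $\HH$ is $(t+1)\BB$-free on $n$ vertices with $|\HH|>g(n,at,\BB)$. By~\eqref{e:step}, Lemma~\ref{Llight} applies. It gives a copy of $\BB$ on $A\cup R$ with $|A|=a$ and $d(R)\le D/4$.

If $d(A)\ge(a-\frac12)D$, then $\HH-A$ is $t\BB$-free, since Lemma~\ref{Lext} would add a further copy to any $t\BB$ in it. By induction,
\[
|\HH|\le h(n,a)+g(n-a,a(t-1),\BB)=g(n,at,\BB).
\]
Otherwise at most $(a-\frac14)D$ edges meet $A\cup R$. As $\HH-(A\cup R)$ is $t\BB$-free, induction and~\eqref{e:step} give
\begin{align*}
|\HH|&\le\left(a-\tfrac14\right)D+g(n-s,a(t-1),\BB)\\
&\le\left(a-\tfrac14\right)D+h(n,a(t-1))+\ex(n-at,\BB)\le g(n,at,\BB).
\end{align*}
Both cases contradict the choice of $\HH$.
\end{proof}

\subsection{Graphs: proof of Theorem~\ref{T2g}}
We first remove the copies of $\BB$ with small degree sum. After that, every copy has at least $a$ vertices of large degree, and a direct count finishes the proof. The partition into $S$ and $W$ in this count, the estimate for $G[S]$, and the use of Tur\'an's theorem come from~\cite{Main}.

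\begin{proof}[Proof of Theorem~\ref{T2g}]
Put $b:=s_2$, $\BB':=\BB[b+1]$, $q_j:=a(j+1)-1$ and $E:=\ex(n,\BB)$. Note that $E\le tn/(32s)$. Since $\tau(\BB)=a$, every member of $\BB'$ has an edge. In a graph from $K_{q_t}\vee\EX(n-q_t,\BB')$, each copy of $\BB$ uses at least $a$ vertices of $K_{q_t}$. This proves the lower bound.

For the upper bound, suppose that some $(t+1)\BB$-free graph on $n$ vertices has more than $g(n,q_t,\BB')$ edges. Call a copy of $\BB$ \textbf{cheap} if the degrees of its vertices sum to at most $(a-\frac1{8s})n$. As long as the current graph has a cheap copy, delete all edges meeting that copy. Suppose that this stops after $j$ steps, at a graph $G$, and put $u:=t-j$. As $\BB$ has no isolated vertices, $u\ge0$ and $G$ is $(u+1)\BB$-free.

Some member of $\BB'$ is a subgraph of $K_{1,b}$, so $\BB'$-free graphs have maximum degree below $b$. Thus $\ex(x+1,\BB')\le\ex(x,\BB')+b$, and
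\[
g(n,q_t,\BB')-g(n,q_u,\BB')\ge aj(n-q_t-b)\ge j\left(a-\tfrac1{16s}\right)n.
\]
Together with Theorem~\ref{T2}, this gives
\begin{equation}\label{e:sand}
g(n,q_u,\BB')+\frac{jn}{16s}<|G|\le h(n,au)+E.
\end{equation}
Hence $j\le16sE/n\le t/2$, so $u\ge t/2$. By~\eqref{e:step} and~\eqref{e:sand},
\begin{equation}\label{e:size}
E+\left(a-\tfrac12\right)u(n-1)\le|G|\le2atn.
\end{equation}

Let $L$ be the set of vertices of degree at least $n/(2s)$ in $G$, and let $\ell:=|L|$. A copy of $\BB$ with fewer than $a$ vertices in $L$ would have degree sum at most $(a-\frac12)n$ and would be cheap. Therefore
\begin{equation}\label{e:key}
\text{every copy of $\BB$ in $G$ has at least $a$ vertices in $L$.}
\end{equation}
In particular $|G-L|\le E$, so $\ell\ge u\ge t/2$ by~\eqref{e:size}.

\begin{claim}\label{CL}
We have $\ell\le q_u$.
\end{claim}
\begin{proof}
Apply Lemma~\ref{Llight} with $u$ in place of $t$ and $\eta=1/(16s)$. It gives a copy on $A\cup R$ with $d(R)\le n/(8s)$. This copy is not cheap, so $d(A)\ge(a-\frac1{4s})n$. Hence $A$ has at least $(1-\frac1{4s})n$ common neighbors.

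Let $v\in L$. Then $A\cup\{v\}$ has at least $n/(4s)$ common neighbors. The $b$ of smallest degree among them have degree sum at most
\[
b\cdot\frac{2|G|}{n/(4s)}\le16abst\le4s^3t\le\frac{n}{4a}.
\]
With $v$ and $a-1$ vertices of $A\setminus\{v\}$, they span a copy of $\BB$. This copy is not cheap either, so
\[
d(v)\ge\left(1-\tfrac1{8s}-\tfrac1{4a}\right)n\ge\left(1-\tfrac1{2a}\right)n.
\]
Thus every $a$-subset of $L$ meets the degree condition of Lemma~\ref{Lext}. If $L$ contained $u+1$ disjoint $a$-sets, then, as $s(u+1)\le n/8$, we could extend them one at a time to disjoint copies of $\BB$. This is impossible.
\end{proof}

Let $M_0$ count the non-edges inside $L$, and $M_1$ the non-edges with exactly one end in $L$. Then $|G|=h(n,\ell)-M_0-M_1+|G-L|$. By~\eqref{e:sand} and Claim~\ref{CL} we have $|G|>g(n,\ell,\BB')$, that is,
\begin{equation}\label{e:surplus}
|G-L|>M_0+M_1+\ex(n-\ell,\BB').
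\end{equation}
Let $S$ consist of the vertices outside $L$ with more than $\ell/(2s)$ non-neighbors in $L$, and let $W:=V(G)\setminus(L\cup S)$. Then $t|S|/(4s)\le M_1\le E$, so $|S|\le n/8$ and $|W|\ge n/2$.

Any $b+1$ or fewer vertices of $W$ have at least $\ell/2$ common neighbors in $L$. It follows that no vertex outside $L$ has $b$ neighbors in $W$. Otherwise, adding $a-1$ of their common neighbors in $L$ would give a $K_{a,b}$ violating~\eqref{e:key}.

If $S\ne\emptyset$, then $\lfloor n/|S|\rfloor$ disjoint copies of $G[S]$ form a $\BB$-free graph, as $\BB$ is connected. So $|G[S]|\le2E|S|/n$. The number of edges of $G-L$ meeting $S$ is therefore at most
\[
\left(\frac{2E}{n}+b\right)|S|\le\frac{t|S|}{4s}\le M_1.
\]
Now~\eqref{e:surplus} yields
\[
\frac{bn}{2}\ge|G[W]|>M_0+\ex(|W|,\BB').
\]
So $M_0<bn/2$, and $G[W]$ contains a member of $\BB'$ on some $(b+1)$-set $T$. The common neighborhood of $T$ in $L$ has $x\ge t/4\ge\sqrt{abn}$ vertices and fewer than $bn/2\le x^2/(2a)$ non-edges. By Theorem~\ref{Turan}, it contains a clique on $a-1$ vertices, since $x/(1+x/a)\ge a-1$ for large $n$. This clique and $T$ span a copy of $\BB$, contradicting~\eqref{e:key}.
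\end{proof}

\section{Concluding remarks}
When $s_1=1$, the bound of Theorem~\ref{T2} is attained by $K_t^r\vee\EX(n-t,\BB)$. For such $\BB$ and large $n$, we therefore have $\ex(n,(t+1)\BB)=g(n,t,\BB)$ for all $t\le n/(9rs^2)$, however small $\ex(n,\BB)$ is.

In Theorem~\ref{T2g}, the assumption $t\ge4\sqrt{s_1s_2n}$ is needed only to find the clique in the last paragraph of the proof. Everywhere else $t\ge8ss_2$ is enough. The problem of deciding for which $\BB$ a lower bound of order $\sqrt n$ can be dropped was posed in~\cite{Main}, and it is answered for even cycles and some related graphs in~\cite{Cycles}. We do not address the general case here.

\begin{thebibliography}{99}\small
\bibitem{ABHP} P.~Allen, J.~B\"ottcher, J.~Hladk\'y, and D.~Piguet. A density Corr\'adi--Hajnal theorem. \emph{Canad. J. Math.}, 67:721--758, 2015.
\bibitem{AY} N.~Alon and R.~Yuster. $H$-factors in dense graphs. \emph{J. Combin. Theory Ser. B}, 66:269--282, 1996.
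\bibitem{CLSW} N.~Chen, X.~Liu, L.~Sun, and G.~Wang. Tiling $H$ in dense graphs. arXiv:2501.11450.
\bibitem{CH63} K.~Corr\'adi and A.~Hajnal. On the maximal number of independent circuits in a graph. \emph{Acta Math. Acad. Sci. Hungar.}, 14:423--439, 1963.
\bibitem{Erd62} P.~Erd\H{o}s. \"Uber ein Extremalproblem in der Graphentheorie. \emph{Arch. Math.}, 13:222--227, 1962.
\bibitem{Erd64} P.~Erd\H{o}s. On extremal problems of graphs and generalized graphs. \emph{Israel J. Math.}, 2:183--190, 1964.
\bibitem{Erd65} P.~Erd\H{o}s. A problem on independent $r$-tuples. \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.}, 8:93--95, 1965.
\bibitem{FH} A.~Ferber and L.~Hirschfeld. Co-degrees resilience for perfect matchings in random hypergraphs. arXiv:1908.01435.
\bibitem{GH} C.~Grosu and J.~Hladk\'y. The extremal function for partial bipartite tilings. \emph{European J. Combin.}, 33:807--815, 2012.
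\bibitem{Main} J.~Hou, C.~Hu, H.~Li, X.~Liu, C.~Yang, and Y.~Zhang. Toward a density Corr\'adi--Hajnal theorem for degenerate hypergraphs. arXiv:2311.15172. (Theorem numbers refer to the arXiv version.)
\bibitem{Cycles} J.~Hou, C.~Hu, H.~Li, X.~Liu, C.~Yang, and Y.~Zhang. Many vertex-disjoint even cycles of fixed length in a graph. arXiv:2311.16189.
\bibitem{Bounded} J.~Hou, C.~Hu, H.~Li, X.~Liu, C.~Yang, and Y.~Zhang. On the boundedness of degenerate hypergraphs. \emph{Acta Math. Sin. (Engl. Ser.)}, 42:464--480, 2026.
\bibitem{HLLYZ} J.~Hou, H.~Li, X.~Liu, L.-T.~Yuan, and Y.~Zhang. A step towards a general density Corr\'adi--Hajnal theorem. \emph{Canad. J. Math.}, 2025. doi:10.4153/S0008414X25000197.
\bibitem{HLS} H.~Huang, P.-S.~Loh, and B.~Sudakov. The size of a hypergraph and its matching number. \emph{Combin. Probab. Comput.}, 21:442--450, 2012.
\bibitem{KST} T.~K\H{o}v\'ari, V.~T.~S\'os, and P.~Tur\'an. On a problem of K.~Zarankiewicz. \emph{Colloq. Math.}, 3:50--57, 1954.
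\bibitem{KO} D.~K\"uhn and D.~Osthus. Matchings in hypergraphs of large minimum degree. \emph{J. Graph Theory}, 51:269--280, 2006.
\bibitem{LS} L.~Lu and L.~Sz\'ekely. Using Lov\'asz Local Lemma in the space of random injections. \emph{Electron. J. Combin.}, 14:R63, 2007.
\bibitem{McD} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics, 1989}, pages 148--188. Cambridge Univ. Press, 1989.
\bibitem{Moon68} J.~W.~Moon. On independent complete subgraphs in a graph. \emph{Canad. J. Math.}, 20:95--102, 1968.
\bibitem{Pik} O.~Pikhurko. Perfect matchings and $K_4^3$-tilings in hypergraphs of large codegree. \emph{Graphs Combin.}, 24:391--404, 2008.
\bibitem{Tur} P.~Tur\'an. On an extremal problem in graph theory (in Hungarian). \emph{Mat. Fiz. Lapok}, 48:436--452, 1941.
\end{thebibliography}
\end{document}
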